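\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Packing Blockers in the Boolean Lattice:\\ Sharp Constants for Poset Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The poset Ramsey number $R(P,\B_n)$ is the least $N$ such that every blue/red coloring of the subsets of $[N]$ has a blue copy of $P$ or a red copy of the Boolean lattice $\B_n$.
For the three-element poset $\Lambda$, Axenovich and Winter showed that $R(\Lambda,\B_n)-n$ has order $n/\log_2 n$, with a constant between $1/15$ and $1$.
We prove that the constant is $1$.
More generally, we find the constant for every poset obtained from a chain by enlarging its ends to antichains: it is $1$ if one end is enlarged, and $\log_2 3$ if both are.
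For every complete multipartite poset we determine it up to an additive error less than $1$, and it grows logarithmically with the number of nontrivial layers.
The lower bounds come from packing pairwise unrelated copies of one large poset.
\end{abstract}

\section{Introduction}\label{sec:Intro}

Write $\B_n$ for the lattice of subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion.
A \emph{copy} of a poset $P$ is the image of a map $f:P\to\B_N$ such that $a\le b$ if and only if $f(a)\subseteq f(b)$, so all copies in this paper are induced.
A family with no copy of $P$ is \emph{$P$-free}.
Two families are \emph{unrelated} if no member of one is comparable to a member of the other.
The \emph{poset Ramsey number} $R(P,\B_n)$ is the least $N$ for which every blue/red coloring of $\B_N$ has a blue copy of $P$ or a red copy of $\B_n$.
This number does not decrease when $P$ is enlarged, and taking complements shows that it is the same for $P$ and its dual.
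Logarithms are to base $2$.

The problem of estimating $R(P,\B_n)$ for fixed $P$ and large $n$ goes back to Axenovich and Walzer~\cite{AxeWal}, who proved $R(\B_2,\B_n)\le 2n+2$.
Lu and Thompson~\cite{LuTho} lowered this to $5n/3+2$, and Gr\'osz, Methuku, and Tompkins~\cite{GroMetTom} to $n+(2+o(1))n/\log n$.
Axenovich and Winter~\cite{AxeWin1} then showed that a second term of order $n/\log n$ is really present.
To discuss its coefficient, put
$$\gamma^-(P)=\liminf_{n\to\infty}\frac{R(P,\B_n)-n}{n/\log n},\qquad
\gamma^+(P)=\limsup_{n\to\infty}\frac{R(P,\B_n)-n}{n/\log n},$$
and write $\gamma(P)$ for the common value when the two agree.

The \emph{complete multipartite poset} $K(t_1,\dots,t_\ell)$ consists of antichains, called layers, of sizes $t_1,\dots,t_\ell$, with each layer entirely below the next.
Thus $\Lambda=K(2,1)$, its dual is $\V=K(1,2)$, and the diamond $\B_2$ is $K(1,2,1)$.
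Winter~\cite{Win} proved that $\gamma^+(K(t_1,\dots,t_\ell))\le2\ell$.
If $P$ contains neither $\Lambda$ nor $\V$, then $R(P,\B_n)=n+O(1)$~\cite{AxeWin1}.
For the remaining posets, the best lower bound we know of is the following, and it leaves the constant open even for $\Lambda$.

\begin{theorem}[\cite{AxeWin1}]\label{thm:AW}
If $P$ contains $\Lambda$ or $\V$, then $\gamma^-(P)\ge1/15$. Also, $\gamma^+(\Lambda)\le1$.
\end{theorem}

The upper bound here is the model for ours, so we recall its proof.
It rests on a lemma from \cite{GroMetTom} and \cite{AxeWin1}.

\begin{lemma}\label{lem:chain}
Let $[N]=X\cup Y$, where $|X|=n$, $|Y|=k$, and $N=n+k$.
Color $\B_N$ with no red copy of $\B_n$.
For each ordering $y_1,\dots,y_k$ of $Y$, there are blue sets $Z_0\subset\dots\subset Z_k$ with $Z_i\cap Y=Y_i$, where $Y_i=\{y_1,\dots,y_i\}$.
\end{lemma}

\begin{proof}
Suppose not.
For $A\subseteq X$, let $h(A)$ be the largest $j\ge0$ for which there are blue sets $Z_0\subset\dots\subset Z_{j-1}$ with $Z_i\cap Y=Y_i$ and $Z_i\cap X\subseteq A$.
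Then $h(A)\le k$, and $h$ is order-preserving.
The set $A\cup Y_{h(A)}$ is red, since otherwise it would extend the chain.
These sets form a red copy of $\B_n$, a contradiction.
\end{proof}

If there is also no blue $\Lambda$, then the blue subsets of $Z_k$ form a chain, so $Z_k$ determines the ordering.
Hence $k!\le2^{n+k}$, which gives $\gamma^+(\Lambda)\le1$.

A matching construction has to realize all $k!$ orderings economically, and it has to do so for every choice of $Y$ at once.
We separate these two tasks.
Let $X_0$ and $Y$ be disjoint sets of sizes $m$ and $k$.
Borrowing a term from~\cite{AxeWin2}, we call a family $\G$ of subsets of $X_0\cup Y$ an \emph{$(m,k)$-blocker} if for every order-preserving map $\varphi:2^{X_0}\to2^Y$, some $Z\in\G$ satisfies
$$\varphi(Z\cap X_0)=Z\cap Y.$$
We abbreviate $\varphi(Z\cap X_0)$ to $\varphi(Z)$.
A blocker takes care of one set $Y$.
What remains is a packing problem: we must place $\binom Nk$ copies of the blocker in $\B_N$ so that they are pairwise unrelated.

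Packings of unrelated copies of a fixed poset were studied by Dove and Griggs~\cite{DovGri} and, independently, by Katona and Nagy~\cite{KatNag}.
Our posets grow with $n$, so their theorem does not apply, but our construction resembles that of~\cite{DovGri}.
There each copy is confined to a convex family, and copies are kept apart by restriction sets on a small part of the ground set.
The restriction sets are indexed by words, each letter being written as a subset of its own block of coordinates.
We use restriction sets to pack the blockers, and words on blocks to build them.

Here is the simplest example.
Represent the letters of $Y$ by distinct sets in the middle level of $\B_b$, where $b\sim\log k$, and let $X_0$ consist of $k$ blocks of size $b$.
To a word $y_1\cdots y_j$ with distinct letters, associate the set that has the representative of $y_i$ in block $i$ for $i\le j$, is empty in the other blocks, and meets $Y$ in $\{y_1,\dots,y_j\}$.
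Two such sets are comparable only if one word is a prefix of the other, so the family is $\Lambda$-free.
It is a blocker with $m\sim k\log k$: start at the empty word, and keep appending a letter of $\varphi(Z)\setminus Z$ until there is none.
Axenovich and Winter also proved their lower bound with many unrelated copies of this tree of words, which they call a shrub.
For posets other than $\Lambda$ we do better by making each block carry more than one letter.

Our first theorem determines the constant for the posets that Griggs and Lu~\cite{GriLu} call batons.

\begin{theorem}\label{main:one}
Let $t,t'\ge2$. For any positive number of singleton layers,
$$\gamma\big(K(t,1,\dots,1)\big)=\gamma\big(K(1,\dots,1,t)\big)=1
\quad\text{and}\quad
\gamma\big(K(t,1,\dots,1,t')\big)=\log3.$$
In particular, $R(\Lambda,\B_n)=n+(1+o(1))\dfrac{n}{\log n}$, and $\gamma^-(P)\ge1$ for every $P$ that contains $\Lambda$ or $\V$.
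\end{theorem}

For a general complete multipartite poset we do not find the constant exactly.
Our second theorem replaces the bounds $1/15$ and $2\ell$ by two bounds that differ by less than $1$.

\begin{theorem}\label{main:two}
Let $K=K(t_1,\dots,t_\ell)$ be neither a chain nor an antichain.
Let $w$ be the number of layers of size at least $2$, and let $s\in\{0,1,2\}$ count how many of $t_1,t_\ell$ equal $1$. Then
$$\log\big(w+\min(s,1)\big)\le\gamma^-(K)\le\gamma^+(K)\le\log(2w-1+s).$$
\end{theorem}

For the diamond this narrows the range from $[1/15,2]$ to $[1,\log3]$.
The same construction applies to larger Boolean lattices.

\begin{theorem}\label{main:three}
For every $d\ge2$, $\gamma^-(\B_d)\ge\log d$.
\end{theorem}

Sections~\ref{sec:UB} and~\ref{sec:LB} prove Theorems~\ref{main:one} and~\ref{main:two}.
Theorem~\ref{main:three} needs one further observation, which is given in Section~\ref{sec:REM}.

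\section{The Upper Bound}\label{sec:UB}

We count the chains supplied by Lemma~\ref{lem:chain}.
Each chain is cut into a few segments, and its ordering is then almost determined by the ends of the segments.
Cutting at positions on the chain is also the approach of~\cite{Win}.
The logarithm in our bound appears because the ends are nested, and there are only $D^N$ nested sequences of $D-1$ subsets of $[N]$.

\begin{proposition}\label{prop:upper}
Let $K$, $w$, and $s$ be as in Theorem~\ref{main:two}.
Put $T=\max_i t_i$ and $D=2w-1+s$.
Suppose that $k\ge\ell$, that $N=n+k$, and that $\B_N$ has a coloring with no blue $K$ and no red $\B_n$. Then
$$k!\le w(k+1)^w\,k^{(w+1)\ell}\,T^k\,D^N.$$
\end{proposition}

\begin{proof}
Fix $Y\subseteq[N]$ of size $k$.
For each ordering of $Y$, choose a chain $Z_0\subset\dots\subset Z_k$ as in Lemma~\ref{lem:chain}.
If $t_1\ge2$, replace $Z_0$ by $\emptyset$, and if $t_\ell\ge2$, replace $Z_k$ by $[N]$.
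We still have $Z_i\cap Y=Y_i$ for all $i$, and every set that was not replaced is blue.

Call an interval of $\B_N$ \emph{narrow} if it does not contain $T$ pairwise incomparable blue sets.
Since $T\ge2$, an interval with one element is narrow.
Let $u_1=0$ if $t_1\ge2$, and let $u_1=\ell$ otherwise.
Given $u_j$, let $v_j$ be the largest $v$ with $u_j\le v\le k$ such that $[Z_{u_j},Z_v]$ is narrow.
Stop if $v_j\ge k-\ell$, and otherwise continue with $u_{j+1}=v_j+\ell+1$.
Let $J$ be the number of segments $[u_j,v_j]$ obtained.

We claim that $J\le w$, and that if $J=w$ and $t_\ell\ge2$, then $v_w=k$.
If this fails, then $v_j<k$ for all $j\le w$.
So each interval $[Z_{u_j},Z_{v_j+1}]$ with $j\le w$ contains a blue antichain of size $T$, which lies strictly between its ends.
Take the $w$ layers of $K$ of size at least $2$ from these antichains, in order.
Singleton layers between the $j$th and $(j+1)$st of them can be taken from $Z_{v_j+1},\dots,Z_{v_j+\ell}$.
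If $t_1=1$, the singleton layers at the bottom can be taken from $Z_1,\dots,Z_\ell$.
If $t_\ell=1$, then the failure of the claim means that $J>w$, so $Z_{v_w+1},\dots,Z_{v_w+\ell}$ are available for the singleton layers at the top.
This gives a blue copy of $K$, a contradiction.

Now we count the orderings.
There are at most $w(k+1)^w$ choices for $J$ and $v_1,\dots,v_J$, and these determine the $u_j$.
Next we specify the sets
$$Z_{u_1}\subseteq Z_{v_1}\subseteq\dots\subseteq Z_{u_J}\subseteq Z_{v_J}.$$
The first is known to be $\emptyset$ if $t_1\ge2$.
The last is known to be $[N]$ if $J=w$ and $t_\ell\ge2$.
So at most $2w-2+s=D-1$ of these sets are unknown.
They are determined by saying how many of them contain each element of $[N]$, which gives at most $D^N$ choices.

Finally we reveal $Y_1,\dots,Y_{k-1}$ in turn.
If $i$ lies in a segment $[u_j,v_j]$, then $Y_i$ is the trace on $Y$ of a blue set in the known narrow interval $[Z_{u_j},Z_{v_j}]$.
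Sets with distinct traces of the same size are incomparable, so there are fewer than $T$ choices for $Y_i$.
At most $(w+1)\ell$ indices $i$ lie in no segment, and for each of them there are at most $k$ choices for $Y_i$ given $Y_{i-1}$.
Multiplying these estimates proves the proposition.
\end{proof}

Since $K$ is neither a chain nor an antichain, $D\ge2$.
Fix $\varepsilon>0$ and take $k=\lceil(1+\varepsilon)n\log D/\log n\rceil$.
In Proposition~\ref{prop:upper}, the logarithm of the left side is $(1+\varepsilon+o(1))n\log D$, and that of the right side is $(1+o(1))n\log D$.
So for large $n$ there is no such coloring, and $R(K,\B_n)\le n+k$.
Thus $\gamma^+(K)\le\log D$, as stated in Theorem~\ref{main:two}.
The posets in Theorem~\ref{main:one} have $(w,s)=(1,1)$ or $(2,0)$, so that $D=2$ or $D=3$, and their upper bounds follow too.

\section{The Lower Bound Construction}\label{sec:LB}

We begin with the packing step, which shows that one blocker with few coordinates is all we need.
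A poset is \emph{connected} if its comparability graph is connected.

\begin{proposition}\label{prop:pack}
Let $P$ be connected and let $\rho>0$.
Suppose that for every $\varepsilon>0$ and all sufficiently large even $k$, there is a $P$-free $(m,k)$-blocker with $m\le(1+\varepsilon)k\log k/\rho$.
Then $\gamma^-(P)\ge\rho$.
\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1/2$ and let $n$ be large.
Let $k$ be the largest even integer not exceeding $(1-2\varepsilon)\rho n/\log n$, and put $N=n+k$.
The hypothesis gives a $P$-free $(m,k)$-blocker $\G$ with $m\le(1-\varepsilon)n$.
Let
$$r=2k+\left\lceil5\log\binom Nk\right\rceil.$$
Since $\binom Nk\le(eN/k)^k$, we have $r=o(n)$, and hence $m+r\le n$.

For each $k$-subset $Y$ of $[N]$, choose $C_Y\subseteq[r]$ uniformly and independently at random.
For $Y\ne Y'$, the probability that $C_Y\setminus C_{Y'}$ has no element outside $Y\cup Y'$ is at most $(3/4)^{r-2k}$.
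This is less than $\binom Nk^{-2}$, because $(3/4)^5<1/4$.
So we may fix the sets $C_Y$ such that this happens for no ordered pair $Y\ne Y'$.

For each $Y$, choose an $m$-set $X_Y\subseteq[N]\setminus([r]\cup Y)$, and use $R_Y=C_Y\setminus Y$ as a restriction set.
Place a copy of $\G$ on $X_Y\cup Y$, add $R_Y$ to all of its members, and call the resulting family $\G_Y$.
It lies in the interval $[R_Y,\,R_Y\cup X_Y\cup Y]$.
For $Y\ne Y'$, an element of $C_Y\setminus(C_{Y'}\cup Y\cup Y')$ belongs to every set in the interval of $Y$ and to no set in the interval of $Y'$.
Hence the families $\G_Y$ are pairwise unrelated.
Color their union blue and everything else red.
As $P$ is connected, there is no blue copy of $P$.

Suppose that $f:\B_n\to\B_N$ gives a red copy of $\B_n$.
As in~\cite{AxeWal}, choose $x_i\in f(\{i\})\setminus f([n]\setminus\{i\})$ for each $i\in[n]$.
Then $x_i\in f(A)$ if and only if $i\in A$.
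So $X=\{x_1,\dots,x_n\}$ has $n$ elements, and with $Y=[N]\setminus X$ the red copy has the form
$$\{A\cup\psi(A)\mid A\subseteq X\}$$
for an order-preserving map $\psi:2^X\to2^Y$.
Apply the blocker property to the map $\varphi(A)=\psi(R_Y\cup A)$, $A\subseteq X_Y$.
It gives a member of $\G_Y$ in the red copy, a contradiction.
Therefore $R(P,\B_n)>n+k$, and the proposition follows by letting $\varepsilon\to0$.
\end{proof}

Let $P_p=K(2,\dots,2,1)$, with $p\ge1$ layers of size $2$.
Our first blocker is $P_p$-free, and it is made by writing $p$ times on each block.
Elements can be added to a block but never removed, so the block is a write-once memory in the sense of Rivest and Shamir~\cite{RivSha}.
The capacity of such a memory is known to be $\log(p+1)$ bits per coordinate (see Heegard~\cite{Hee}).
We prove the version we need.

\begin{lemma}\label{lem:wom}
Fix $p\ge1$ and $\varepsilon>0$.
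There are integers $a\ge1$ and $q_1,\dots,q_p\ge2$, and maps $\delta_i:\binom{[b]}{ia}\to[q_i]$ for $i\in[p]$, where $b=(p+1)a$, such that:
\begin{enumerate}
\item every $(i-1)a$-subset of $[b]$ has supersets of size $ia$ with every value of $\delta_i$ in $[q_i]$;
\item $(1+\varepsilon)\sum_i\log q_i\ge b\log(p+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $(i-1)a$-set has $D_i=\binom{b-(i-1)a}{a}\ge\binom{2a}{a}$ supersets of size $ia$.
Put $q_i=\lfloor D_i/(2b)\rfloor$, which is at least $2$ for large $a$, and choose $\delta_i$ uniformly at random.
A given set misses a given value with probability at most $e^{-2b}$.
There are at most $4^b$ such pairs, and $4<e^2$, so some choice of $\delta_i$ has the first property.
The second holds for large $a$, since
$D_1\cdots D_p=b!/(a!)^{p+1}=(p+1)^{b-o(b)}$.
\end{proof}

Fix these maps and let $k=|Y|$ be large.
Arrange
$$M=\left\lceil\frac{(1+\varepsilon)k\log k}{\sum_i\log q_i}\right\rceil$$
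blocks of size $b$ in a row, each identified with $[b]$.
The set $X_0$ consists of these blocks and $p$ disjoint copies $L_1,\dots,L_p$ of $Y$.
Thus
\begin{equation}\label{eq:m}
m=Mb+pk\le\big((1+\varepsilon)^2+o(1)\big)\frac{k\log k}{\log(p+1)}.
\end{equation}
Let $g_i=\lceil\log k/\log q_i\rceil$.
Since $\sum_i\lfloor M/g_i\rfloor=(1+\varepsilon+o(1))k$, we can choose positive integers $k_i\le M/g_i$ with sum $k$.

We now schedule $k$ \emph{steps}, numbered $1,\dots,k$ and grouped into $p$ consecutive \emph{passes}.
Pass $i$ has $k_i$ steps.
For this pass, divide the row into $k_i$ runs of consecutive blocks, each with at least $g_i$ blocks.
Each step \emph{writes} the blocks of one run.
The runs are taken from left to right when $i$ is odd, and from right to left when $i$ is even.
This reversal is what will exclude $P_p$.

For a run of $g$ blocks in pass $i$ we have $q_i^g\ge k$, so we may fix a surjection $[q_i]^g\to Y$.
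If $Z$ has $ia$ elements in each block of the run, apply $\delta_i$ in each block and then the surjection.
The result is the letter that $Z$ \emph{spells} on the run.
By Lemma~\ref{lem:wom}, a set with $(i-1)a$ elements in each block of the run can be enlarged to spell any letter we wish.

For $Z\subseteq X_0\cup Y$, let $S_i(Z)$ be the subset of $Y$ whose copy is $Z\cap L_i$.
Call $Z$ a \emph{state of time $\tau$}, where $0\le\tau\le k$, if the following hold.
\begin{enumerate}
\item[(S1)] A block written $j$ times in steps $1,\dots,\tau$ contains exactly $ja$ elements of $Z$.
\item[(S2)] The sets $S_1(Z),\dots,S_p(Z)$ are disjoint, their union is $Z\cap Y$, and $|S_i(Z)|$ is the number of steps of pass $i$ among $1,\dots,\tau$.
\item[(S3)] If $\tau\ge1$ and step $\tau$ is in pass $i$, then $S_i(Z)$ is the set of letters that $Z$ spells on the runs of the steps of pass $i$ among $1,\dots,\tau$.
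\end{enumerate}
The time of a state is $\tau(Z)=|Z\cap Y|$, so larger states have later times.
Let $\G$ be the family of all states.

To see that $\G$ is a blocker, let $\varphi$ be order-preserving.
The state $\emptyset$ satisfies $\varphi(Z)\supseteq Z\cap Y$.
Suppose that a state $Z$ of time $\tau$ satisfies this inclusion strictly, and pick $y\in\varphi(Z)\setminus Z$.
Then $\tau<k$; let step $\tau+1$ be in pass $i$.
Enlarge $Z$ on the run of that step so that it spells $y$, and add both $y$ and its copy in $L_i$.
We obtain a state $Z'\supset Z$ of time $\tau+1$ with $\varphi(Z')\supseteq\varphi(Z)\supseteq Z'\cap Y$.
By time $k$ at the latest, we reach equality.

It remains to show that $\G$ is $P_p$-free.
A \emph{wedge} is a pair $(U,V)$ of incomparable states, with $\tau(U)\le\tau(V)$, such that some state contains $U\cup V$.

\begin{lemma}\label{lem:wedge}
For every wedge $(U,V)$, there is a block $B$ with $U\cap B\not\subseteq V\cap B$.
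\end{lemma}

\begin{proof}
Suppose there is no such block, and let $W$ be a state containing $U\cup V$.
We show that $S_i(U)\subseteq S_i(V)$ for every $i$.
By (S2), this gives $U\subseteq V$, a contradiction.

If pass $i$ has not begun by time $\tau(U)$, then $S_i(U)$ is empty.
If pass $i$ is complete by time $\tau(V)$, then $S_i(V)\subseteq S_i(W)$ and both sets have size $k_i$.
Hence $S_i(U)\subseteq S_i(W)=S_i(V)$.
Otherwise steps $\tau(U)$ and $\tau(V)$ are both in pass $i$.
In each block that this pass has written by time $\tau(U)$, both $U$ and $V$ have $ia$ elements, so they agree there.
Now $S_i(U)\subseteq S_i(V)$ by (S3).
\end{proof}

For each wedge $(U,V)$, fix such a block $B$.
Since $U\cap B\ne\emptyset$, the block has been written by time $\tau(V)$.
Let $\sigma$ be the last step up to time $\tau(V)$ that writes $B$.
Any state $W\supseteq U\cup V$ has more elements in $B$ than $V$ has.
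So $B$ is written again, and the next step $\sigma^+$ that writes it satisfies
\begin{equation}\label{eq:span}
\sigma\le\tau(V)<\sigma^+\le\tau(W)\quad\text{for every state }W\supseteq U\cup V.
\end{equation}
The \emph{index} of the wedge is the number of the pass containing $\sigma$.
Each pass writes each block once, so $\sigma^+$ is in the following pass.
In particular, the index lies in $\{1,\dots,p-1\}$.

\begin{lemma}\label{lem:index}
Let $(U,V)$ and $(U',V')$ be wedges.
Suppose that both $U'$ and $V'$ contain $V$, and that at least one of them contains $U$.
Then $(U',V')$ has a larger index than $(U,V)$.
\end{lemma}

\begin{proof}
Let $B,\sigma,\sigma^+$ and $B',\sigma',\sigma'^+$ belong to the two wedges.
We have $\tau(V)\le\tau(U')\le\tau(V')$.
If $\sigma'\le\tau(V)$, then $V$, $U'$, and $V'$ have equally many elements in $B'$.
As $V\subseteq U'\cap V'$, all three agree on $B'$, contrary to the choice of $B'$.
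Hence $\sigma'>\tau(V)\ge\sigma$.

One of $U',V'$ contains $U\cup V$, so $\tau(V')\ge\sigma^+$ by~\eqref{eq:span}.
Hence $\sigma'^+>\sigma^+$.

Suppose that $\sigma$ and $\sigma'$ are in the same pass.
Since $\sigma<\sigma'$, the block $B$ precedes $B'$ in the direction of this pass.
The next pass runs in the opposite direction, so $\sigma'^+\le\sigma^+$, a contradiction.
Thus $\sigma'$ is in a later pass than $\sigma$.
\end{proof}

In a copy of $P_p$, the $p$ layers of size $2$ would be wedges.
By Lemma~\ref{lem:index} their indices would be strictly increasing, but only $p-1$ indices are available.
So $\G$ is $P_p$-free.
Since $\varepsilon$ is arbitrary in~\eqref{eq:m}, Proposition~\ref{prop:pack} gives
\begin{equation}\label{eq:Pp}
\gamma^-(P_p)\ge\log(p+1).
\end{equation}

Let $K$ be as in Theorem~\ref{main:two}.
If $s=0$, then $w\ge2$ and $K$ contains $P_{w-1}$.
If $s\ge1$, then $K$ or its dual contains $P_w$.
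So \eqref{eq:Pp} completes the proof of Theorem~\ref{main:two}.
Since $P_1=\Lambda$, it also gives all the lower bounds of $1$ in Theorem~\ref{main:one}.

For the last part of Theorem~\ref{main:one}, it suffices to prove $\gamma^-(K(2,1,2))\ge\log3$.
Here we grow one word upward from the bottom of the lattice and another downward from the top, and the two words share their blocks.
The gain comes from choosing the contents of a block only after both of its letters are known.

\begin{lemma}\label{lem:pair}
For large $k=|Y|$, there are an integer $b=3a=(2+o(1))\log k/\log3$ and maps $\delta:\binom{[b]}{a}\to Y$ and $\delta':\binom{[b]}{2a}\to Y$ with the following property.
For all $y,y'\in Y$, there are sets $A\subset A'$ with $\delta(A)=y$ and $\delta'(A')=y'$.
\end{lemma}

\begin{proof}
The inclusion graph between the $a$-subsets and the $2a$-subsets of $[b]$ has $S=\binom{3a}{a}$ vertices on each side, and it is regular of degree $\Delta=\binom{2a}{a}$.
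Take the least $a$ with $S\Delta\ge24bk^2$.
Since $S\Delta=27^{a-o(a)}$, we have $k=27^{a/2+o(a)}$, so $b$ has the stated size.
Also $S=(27/4)^{a-o(a)}$ and $27/4>\sqrt{27}$, so $S\ge12bk$ for large $k$.

We greedily build $k$ disjoint classes of $a$-sets, each with at least $3bk$ neighbors.
Suppose that at most $S/2$ of the $a$-sets have been used, and that the current class has fewer than $3bk\le S/4$ neighbors.
At most $S\Delta/4$ edges meet these neighbors, so some unused $a$-set is adjacent to at most $\Delta/2$ of them.
Adding it to the class yields at least $\Delta/2$ new neighbors.
Thus each class needs at most $6bk/\Delta+1$ sets.
All the classes together need at most $6bk^2/\Delta+k\le S/2$ sets, so the process succeeds.

Let $\delta$ take a different constant value on each class, and define it arbitrarily elsewhere.
Choose $\delta'$ uniformly at random.
The probability that the neighbors of some class miss some letter is at most $k^2e^{-3b}$.
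This is less than $1$, because $k^2\le S\Delta\le3^b$.
\end{proof}

Let $k$ be large and even, and let $X_0$ consist of $k/2$ blocks of this size $b$.
Then $m=(1+o(1))k\log k/\log3$.
For $0\le j\le k/2$, we define two kinds of sets of \emph{length} $j$.
\begin{itemize}
\item A \emph{lower set} has $a$-sets $A_1,\dots,A_j$ in the first $j$ blocks and is empty in the other blocks.
The letters $\delta(A_i)$ are distinct, and the set meets $Y$ in $\{\delta(A_1),\dots,\delta(A_j)\}$.
\item An \emph{upper set} has $2a$-sets $A'_1,\dots,A'_j$ in the first $j$ blocks and contains the other blocks entirely.
The letters $\delta'(A'_i)$ are distinct, and the set meets $Y$ in $Y\setminus\{\delta'(A'_1),\dots,\delta'(A'_j)\}$.
\end{itemize}
Let $\G$ consist of all lower and upper sets.
The first block shows that no upper set is contained in a lower set.
So the members of $\G$ below a lower set are its truncations to shorter lengths, and they form a chain.
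Likewise, the members of $\G$ above an upper set form a chain.
No member of $\G$ can therefore be the middle element of a copy of $K(2,1,2)$.

Suppose that $\G$ is not a blocker.
Then some order-preserving $\varphi$ has $\varphi(Z)\ne Z\cap Y$ for all $Z\in\G$.
We maintain a lower set $U$ and an upper set $V$ of the same length $j$ such that
$$U\subseteq V\quad\text{and}\quad U\cap Y\subseteq\varphi(U)\subseteq\varphi(V)\subseteq V\cap Y,$$
starting with $U=\emptyset$ and $V=X_0\cup Y$.
The two outer inclusions are strict, so we can choose $y\in\varphi(U)\setminus U$ and $y'\in(V\cap Y)\setminus\varphi(V)$.
These are distinct elements of $(V\setminus U)\cap Y$, a set of size $k-2j$.
Hence $j<k/2$.

Take $A\subset A'$ for the letters $y,y'$ from Lemma~\ref{lem:pair}.
Put $A$ in block $j+1$ of $U$, and add $y$ to $U$.
Cut block $j+1$ of $V$ down to $A'$, and delete $y'$ from $V$.
The new sets have length $j+1$, and they satisfy the same conditions because $\varphi$ is order-preserving.
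This cannot continue forever, so $\G$ is a blocker.
Proposition~\ref{prop:pack} now gives $\gamma^-(K(2,1,2))\ge\log3$, which finishes the proof of Theorem~\ref{main:one}.

\section{Concluding Remarks}\label{sec:REM}

Theorem~\ref{main:three} follows from Proposition~\ref{prop:pack} once we show that the blocker with $p=d-1$ passes is $\B_d$-free.
Suppose that $f$ embeds $\B_{p+1}$ in it.
We choose $j$-subsets $C_j\ne[j]$ of $[j+1]$ for $j=1,\dots,p$, beginning with $C_1=\{2\}$.
The states $f([j])$ and $f(C_j)$ are incomparable and lie below $f([j+1])$, so in some order they form a wedge.
Let $E_j\in\{[j],C_j\}$ correspond to its second member, and for $j<p$ put $C_{j+1}=E_j\cup\{j+2\}$.
Both $[j+1]$ and $C_{j+1}$ contain $E_j$, and $[j+1]$ contains both $[j]$ and $C_j$.
By Lemma~\ref{lem:index}, the $p$ wedges have strictly increasing indices in $\{1,\dots,p-1\}$, which is impossible.

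One more exact value is available.
For the four-element poset $\mathcal N$ with relations $x_1<x_2>x_3<x_4$, Axenovich and Winter~\cite{AxeWin2} proved that $\gamma^+(\mathcal N)\le1$.
Since $\mathcal N$ contains $\Lambda$, Theorem~\ref{main:one} shows that $\gamma(\mathcal N)=1$.

The smallest cases that we leave open are the diamond $K(1,2,1)$ and the butterfly $K(2,2)$.
For both, Theorem~\ref{main:two} gives $1\le\gamma^-\le\gamma^+\le\log3$.
The blocker that attains $\log3$ for $K(2,1,2)$ contains both of these posets, so it does not help with them.
It would also be interesting to know whether $\gamma^-(P)=\gamma^+(P)$ for every poset $P$, and whether $\gamma^+(P)$ is always finite.
By Theorem~\ref{main:three}, no finite bound holds for all $P$ at once.

\begin{thebibliography}{99}

\bibitem{AxeWal}
M. Axenovich and S. Walzer,
Boolean lattices: Ramsey properties and embeddings,
{\em Order} {\bf 34} (2017).

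\bibitem{AxeWin1}
M. Axenovich and C. Winter,
Poset Ramsey numbers: large Boolean lattice versus a fixed poset,
{\em Combin. Probab. Comput.} {\bf 32} (2023).

\bibitem{AxeWin2}
M. Axenovich and C. Winter,
Poset Ramsey number $R(P,Q_n)$. II. N-shaped poset,
{\em Order} {\bf 41} (2024).

\bibitem{DovGri}
A. P. Dove and J. R. Griggs,
Packing posets in the Boolean lattice,
{\em Order} {\bf 32} (2015).

\bibitem{GriLu}
J. R. Griggs and L. Lu,
On families of subsets with a forbidden subposet,
{\em Combin. Probab. Comput.} {\bf 18} (2009).

\bibitem{GroMetTom}
D. Gr\'osz, A. Methuku, and C. Tompkins,
Ramsey numbers of Boolean lattices,
{\em Bull. London Math. Soc.} {\bf 55} (2023).

\bibitem{Hee}
C. Heegard,
On the capacity of permanent memory,
{\em IEEE Trans. Inform. Theory} {\bf 31} (1985).

\bibitem{KatNag}
G. O. H. Katona and D. T. Nagy,
Incomparable copies of a poset in the Boolean lattice,
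{\em Order} {\bf 32} (2015).

\bibitem{LuTho}
L. Lu and J. C. Thompson,
Poset Ramsey numbers for Boolean lattices,
{\em Order} {\bf 39} (2022).

\bibitem{RivSha}
R. L. Rivest and A. Shamir,
How to reuse a ``write-once'' memory,
{\em Information and Control} {\bf 55} (1982).

\bibitem{Win}
C. Winter,
Poset Ramsey number $R(P,Q_n)$. I. Complete multipartite posets,
{\em Order} {\bf 41} (2024).

\end{thebibliography}
\end{document}
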